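\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\begin{document}
\title{A short computation of the Weil-\'etale cohomology of number rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our aim is to give a short proof of Lichtenbaum's theorem [L] expressing the
leading term at $s=0$ of a Dedekind zeta-function as a Weil-\'etale Euler
characteristic. Let $F$ be a number field, let $Y=\operatorname{Spec}O_F$, and
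let $\varphi:Y\to\bar Y$ be the compactification by the archimedean places. Write
$H^q_c(Y,A)=H^q(\bar Y,\varphi_!\tilde A)$ for the Weil-\'etale cohomology with
compact support of the sheaf of continuous $A$-valued functions. The theorem says:

\smallskip
a) For $q\le3$ the group $H^q_c(Y,\Z)$ is finitely generated, and
$H^q_c(Y,\Z)\otimes\R\to H^q_c(Y,\R)$ is an isomorphism.

b) The product with a canonical class $\psi\in H^1(\bar Y,\tilde\R)$ makes
$H^*_c(Y,\R)$ an exact complex.

c) The resulting Euler characteristic of the groups $H^q_c(Y,\Z)$, $q\le3$, is
$\pm\zeta_F^*(0)$.

\smallskip
Theorem 8.1 of the 2005 version of [L] is stated under the assumption that
$H^q_c(Y,\Z)=0$ for $q>3$. Flach [F] showed that this assumption fails for
totally imaginary $F$, and the published version restricts to $q\le3$ instead.
We prove a), b) and c) unconditionally, for every $F$ and for Lichtenbaum's own
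topologies. This gives both versions.

The proof in [L] uses the Leray spectral sequence of the generic point $j$. It
has to determine the sheaves $R^qj_*\Z$ and their cohomology, and to compare
sheaf cohomology with the group cohomologies of Wigner and Moore in order to
apply a vanishing theorem of Rajan [R]. The regulator then comes from a
calculation with injective resolutions. Flach [F] treats the group cohomology by
a Hochschild--Serre spectral sequence and a continuity theorem for classifying
topoi. Morin describes the category of sheaves and relates it to the
Artin--Verdier topos in [M1], and recovers the groups of low degree from the
fundamental group of a refined topos in [M2]. Clausen [C] replaces the Weil group
by a new object, for which no truncation is needed.

We use none of these results. The whole computation is read off from one
Mayer--Vietoris sequence, which expresses $\bar Y$ as its generic point with a
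neighborhood of each place attached. With real or circle coefficients, $H^2_c$ is
then the group of homomorphisms on $O_F^*$, and the product with $\psi$ is the
regulator matrix. The vanishing theorem that we need is proved in \S1 by
extending a character with the help of the transfer. We take for granted the
defining properties of Weil groups, the classical theorems on id\`eles, units and
class numbers, general sheaf theory, and the continuous real cohomology of compact
groups, $\Z$ and $\R$. All of these are also assumed in [L].

Two comments on the origin of the arguments are in order.

1) The sequence of \S2 is modeled on the one for an elementary Nisnevich square
[M-V]. The induced objects $P_v$, the refinement of covers in Lemma 2.1, and the
passage from $\Z$ to the circle all occur in [L]. Circle coefficients are also
central in [C].

2) Theorem 1.2 is a form of Rajan's theorem, which extends a theorem of Tate and
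lifting theorems of Langlands, Henniart and Labesse (see [R]). Step 1 of our
proof is the commutator argument of [R], attributed there to Hughes. Steps 2 and
3 take the place of the rest of Rajan's proof. They use the familiar reduction to
cyclic and Sylow subgroups. For profinite groups, the connection between the
transfer and such vanishing theorems is classical ([NSW], III.6).

\section{Weil groups and their central extensions}

We write $\T$ for the circle group. Homomorphisms and characters of topological
groups are continuous, $G^c$ is the closure of the commutator subgroup, and
$G^{ab}=G/G^c$. Let $C_E$ be the id\`ele class group of a number field $E$. If
$M/E$ is Galois, then $C_E$ is the group of Galois invariants of $C_M$, and
$C_M/C_E$ is compact. We use the following standard properties of the Weil group
$W_F$ ([T], \S1).

\smallskip
(W1) The open subgroups of finite index of $W_F$ are the groups $W_E$, for $E$
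finite over $F$. There are isomorphisms $W_E^{ab}\cong C_E$ under which
conjugation, inclusion and transfer become Galois action, norm and inclusion,
respectively.

(W2) $W_F$ is the projective limit of the $W_F/W_K^c$, for $K/F$ finite Galois.
The homomorphism $\ell:W_F\to C_F\to\R$ given by $\log|\cdot|$ is proper.

(W3) For each place $v$ we have a Weil map $\theta_v:W_{F_v}\to W_F$, which we
fix. For each $E$ it singles out a place $v'$ over $v$, carries $W_{E_{v'}}$ into
$W_E$, and induces the natural map $E_{v'}^*\to C_E$ on abelianizations. The map
$\ell\theta_v$ is proper, and for finite $v$ its kernel is the inertia group.

\smallskip
Let $\Gamma_v$ be the image of $\ell\theta_v$. It is infinite cyclic for finite
$v$, and is $\R$ for $v$ in the set $S_\infty$ of archimedean places. This is the
group called $W_{\kappa(v)}$ in [L].

A \emph{level} is a pair $(K,S)$, where $K/F$ is finite Galois and $S$ is a finite
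set of places of $F$ containing $S_\infty$ and the places ramified in $K$. Since
we shall pass to the limit, we may assume $|S|\ge2$. Let $U_{K,S}$ be the product
of the local unit groups of $K$ at the places not over $S$, let
$C_{K,S}=C_K/U_{K,S}$, and let $N_{K,S}$ be the kernel of $W_K\to C_{K,S}$. By
(W1) and (W2), the $N_{K,S}$ form a decreasing directed family of compact normal
subgroups of $W_F$ with trivial intersection. Put
\[ W=W_{K/F,S}=W_F/N_{K,S}. \]
Then $C_{K,S}$ is open of finite index in $W$, and $\ell$ is defined and proper on
$W$. Since units are norms in unramified local extensions, $W^{ab}=C_{F,S}$. Let
$D_v$ be the image of $W_{F_v}$ in $W$, and let $D_v^1=D_v\cap\ker\ell$, so that
$D_v/D_v^1=\Gamma_v$.

\begin{lemma}
If $v\notin S$ then $D_v=\Gamma_v$, and if $v\in S$ then $D_v^{ab}=F_v^*$. In both
cases $D_v$ is closed and $W\to W/D_v$ has local sections.
\end{lemma}

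\begin{proof}
The map $W_{F_v}\to W$ is proper, so $D_v$ is closed and $W_{F_v}\to D_v$ is open.
If $v\notin S$, the inertia group lies in $W_{K_{v'}}$ and maps into $U_{K,S}$.
So $D_v=\Gamma_v$ is discrete, and $W\to W/D_v$ is a covering map.

Let $v\in S$. The map $F_v^*\to C_{F,S}=W^{ab}$ is injective, because an element
of $F^*$ which is $1$ at a second place of $S$ equals $1$. Hence $D_v^{ab}=F_v^*$.
Let $B$ be the product of the multiplicative groups of the completions of $K$ at
the places over $S$ other than $v'$. The homomorphism $B\times K_{v'}^*\to W$ is
open with discrete kernel (the $S$-units), and $K_{v'}^*\to D_v$ is open. So near
the identity the pair $(W,D_v)$ is isomorphic to
$(B\times K_{v'}^*,\,1\times K_{v'}^*)$. Thus $B\to W/D_v$ is open and injective
near $1$. This gives one local section, and we translate it.
\end{proof}

\begin{theorem}
Let $1\to\T\to\mathcal W\to W\to1$ be a central extension of locally compact
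groups. There is a higher level, with group $W'$, such that $W'\to W$ lifts to a
homomorphism $W'\to\mathcal W$.
\end{theorem}

\begin{proof}
For $E$ finite over $F$ put $\mathcal W_E=\mathcal W\times_WW_E$. A
\emph{retraction} is a character of $\mathcal W_E$ which is the identity on $\T$.
Call $E$ \emph{good} if one exists. Finite extensions of good fields are good.

\emph{Step 1. Some Galois extension $L$ of $F$ is good.} Write
$C_{K,S}=\R\times C^1$ with $C^1$ compact. Commutators in $\mathcal W$ define a
continuous alternating pairing $C_{K,S}\times C_{K,S}\to\T$. Since the dual of
$C^1$ is discrete, the subgroup $C'$ orthogonal to $C^1$ is open. It therefore
contains $\R$ and has finite index. The pairing is trivial on
$\mathbb Q\times\mathbb Q$, hence on $\R\times\R$, hence on $C'\times C'$. So the
inverse image of $C'$ in $\mathcal W$ is abelian, and by Pontriagin duality the
identity character of $\T$ extends to it. By (W1) we can choose $L$ so that $W_L$
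maps into $C'$.

\emph{Step 2. If $M/E$ is cyclic and $M$ is good, then $E$ is good.} Let $\chi$ be
a retraction of $\mathcal W_M$, and let $s\in\mathcal W_E$ lift a generator
$\sigma$ of the Galois group. The character
\[ \delta(x)=\chi(sxs^{-1})\chi(x)^{-1} \]
is trivial on $\T$, so it is a character of $C_M$. The transfer
$\mathcal W_E\to\mathcal W_M^{ab}$, like any transfer to a normal subgroup, has
values fixed under conjugation. So $\delta$ kills these values. By (W1) their
images in $C_M$ make up $C_E$. Hence $\delta$ is a character of $C_M/C_E$.

The map $c\mapsto\sigma(c)/c$ is injective on the compact group $C_M/C_E$, and so
identifies it with a closed subgroup of $C_M$. There is therefore a character
$\lambda$ of $C_M$ with $\delta(c)=\lambda(\sigma(c)/c)$. Replacing $\chi$ by
$\chi\lambda^{-1}$, we may assume that $\chi$ is invariant under $s$. Let
$n=[M:E]$, and choose $z\in\T$ with $z^n=\chi(s^n)$. Then
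$s^ix\mapsto z^i\chi(x)$ is a retraction of $\mathcal W_E$.

\emph{Step 3. $F$ is good.} For a prime $p$, let $E$ be the fixed field of a Sylow
$p$-subgroup of the Galois group of $L/F$. Then $L/E$ is a tower of cyclic
extensions, so $E$ is good. Composing a retraction with the transfer
$\mathcal W_F\to\mathcal W_E^{ab}$, we get a character of $\mathcal W_F$ which is
$z\mapsto z^{[E:F]}$ on the central subgroup $\T$. As $p$ varies, the degrees
$[E:F]$ have no common factor. So a product of powers of these characters is a
retraction.

A retraction splits $\mathcal W_F\to W_F$, and so gives a lift
$W_F\to\mathcal W$. This lift maps $N_{K,S}$ into $\T$. By compactness it maps some
$N_{K',S'}$ into a neighborhood of $1$ in $\T$ containing no non-trivial subgroup.
It then factors through $W'=W_F/N_{K',S'}$.
\end{proof}

\section{A Mayer--Vietoris sequence}

We recall the topology $T=T_{K,S}$ of [L]. An object $X$ consists of a $W$-space
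$X_0$ and, for each place $v$, a $\Gamma_v$-space $X_v$ with a continuous
$W_{F_v}$-equivariant map $f_v:X_v\to X_0$. Morphisms are compatible families of
equivariant maps, and fibered products are taken componentwise. A family of
morphisms to $X$ is a cover if, in each component, every point of $X$ has a
neighborhood over which some member of the family has a continuous section. We
denote the final object by $\bar Y$.

For $A=\Z$, $\R$ or $\T$, the sheaf $\tilde A$ assigns to $X$ the group of
$W$-invariant continuous maps $X_0\to A$. The sheaf $\varphi_!\tilde A$ is
associated with the presheaf which equals $\tilde A(X)$ if $X_v$ is empty for all
$v\in S_\infty$, and is $0$ otherwise.

If $T'$ belongs to a higher level, the inclusion of $T$ in $T'$ preserves finite
limits and covers. It therefore gives an exact pullback functor $t^*$ on sheaves,
with natural maps $t^*\tilde A\to\tilde A$ and
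$t^*\varphi_!\tilde A\to\varphi_!\tilde A$. By definition,
\[ H^q_c(Y,A)=\varinjlim_{K,S}H^q(T_{K,S},\bar Y,\varphi_!\tilde A). \]

We now work at a fixed level, with the following objects. All components not shown
are empty.
\[
\begin{array}{l|ccccc}
 &\eta&\eta_v&Y_v&P_0&P_v\\ \hline
\text{component at }0&*&W/D_v&W/D_v&W&W/D_v^1\\
\text{component at }v&\emptyset&\emptyset&D_v/D_v&\emptyset&D_v/D_v^1
\end{array}
\]
The maps $f_v$ are the inclusions. One should think of $\eta$ as the generic
point, of $Y_v$ as a henselian neighborhood of $v$, and of $\eta_v$ as the
punctured neighborhood.

Let $Z$ be a space with trivial action, and let $v$ be a place or $0$. Evaluation
at the identity coset gives a bijection
\begin{equation}
\Mor(P_v\times Z,X)=\Map(Z,X_v),
\end{equation}
where $\Map$ denotes continuous maps. Indeed, for a place $v$ the unique morphism
extending $h:Z\to X_v$ has components $(\gamma,z)\mapsto\gamma h(z)$ and
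$(gD_v^1,z)\mapsto gf_v(h(z))$, and for $v=0$ it is $(g,z)\mapsto gh(z)$. For a
presheaf $\mathcal F$ on $T$, let $\mathcal F_{v,Z}$ be the presheaf
$V\mapsto\mathcal F(P_v\times V)$ on the open subsets of $Z$.

\begin{lemma}
a) The functors $\mathcal F\mapsto\mathcal F_{v,Z}$ commute with sheafification. A
complex of abelian sheaves is exact if and only if all its images under these
functors are exact.

b) For an abelian sheaf $\mathcal F$ we have
$H^q(P_v\times Z,\mathcal F)=H^q(Z,\mathcal F_{v,Z})$.
\end{lemma}

\begin{proof}
Given a cover of $P_v\times Z$, we can lift $z\mapsto(1,z)$, locally on $Z$, to the
$v$-component of one of its members. By (1), the cover is then refined by
$\{P_v\times V_i\}$ for an open cover $\{V_i\}$ of $Z$. So our functors commute
with sheafification, and hence are exact. They detect the zero sheaf, because any
$X$ is covered by the morphisms $P_v\times X_v\to X$ which correspond under (1) to
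the identity maps. This proves a).

An injective sheaf takes monomorphisms of objects to surjections, so its image on
$Z$ is flabby. Applying this to an injective resolution gives b).
\end{proof}

In particular, $\tilde A_{v,Z}$ is the sheaf of continuous $A$-valued functions on
$Z$. The sheaf $(\varphi_!\tilde A)_{v,Z}$ is the same, except that it is zero for
$v\in S_\infty$. It follows that $\tilde\Z$ is the constant sheaf $\Z$, and that
the sequence
\begin{equation}
0\to\varphi_!\Z\to\varphi_!\tilde\R\to\varphi_!\tilde\T\to0
\end{equation}
is exact. From now on we write $\T=\R/\Z$ additively.

\begin{proposition}
For every abelian sheaf $\mathcal F$ there is a long exact sequence
\begin{multline*}
\cdots\to H^q(\bar Y,\mathcal F)\to
H^q(\eta,\mathcal F)\times\prod_vH^q(Y_v,\mathcal F)\\
\xrightarrow{\ \rho^q\ }\prod_vH^q(\eta_v,\mathcal F)
\xrightarrow{\ \partial\ }H^{q+1}(\bar Y,\mathcal F)\to\cdots,
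\end{multline*}
where $v$ runs over the places of $F$ and $\rho^q$ is the difference of the
restriction maps. It is natural in $\mathcal F$ and compatible with change of
level.
\end{proposition}

\begin{proof}
Let $\Z[X]$ be the free abelian presheaf on $X$, and consider the complex
\begin{equation}
0\to\bigoplus_v\Z[\eta_v]\xrightarrow{(+,-)}
\Z[\eta]\oplus\bigoplus_v\Z[Y_v]\to\Z[\bar Y]\to0.
\end{equation}
We evaluate it by (1), with $Z$ non-empty. On $P_0\times Z$ the maps
$\Z[\eta_v]\to\Z[Y_v]$ and $\Z[\eta]\to\Z[\bar Y]$ are bijective, so the complex is
exact. On $P_v\times Z$, for a place $v$, it is
$0\to0\to\Z\xrightarrow{1}\Z\to0$. By Lemma 2.1 the sheafification of (3) is
exact, and we apply $\Ext^*(-,\mathcal F)$ to it. The objects $\eta_v'$ and $Y_v'$
of a higher level project to $\eta_v$ and $Y_v$. This maps the sequence (3) for
$T'$ to the pullback of the sequence for $T$, and gives the last assertion.
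\end{proof}

\section{The cohomology of $\eta$, $\eta_v$ and $Y_v$}

Let $H^q_{cont}(G,\R)$ denote continuous cochain cohomology with trivial action.
We use two standard facts ([B-W], Chapter IX). If $N$ is a compact normal subgroup
of a locally compact group $G$, then $H^q_{cont}(G,\R)=H^q_{cont}(G/N,\R)$. If $G$
is $\Z$ or $\R$, then $H^q_{cont}(G,\R)=0$ for $q\ge2$.

\begin{lemma}
Let $(X,G)$ be $(\eta,W)$, $(\eta_v,D_v)$ or $(Y_v,\Gamma_v)$.

a) $H^0(X,\tilde A)=A$ and $H^1(X,\tilde A)=\Hom(G,A)$. Restriction and change of
level are induced by the natural maps between the groups $G$.

b) $H^q(X,\tilde A)=0$ for $q\ge2$ if $A=\R$ or if $G$ is infinite cyclic.

c) $H^*(X,\varphi_!\tilde A)$ is zero if $X=Y_v$ with $v\in S_\infty$, and equals
$H^*(X,\tilde A)$ otherwise.
\end{lemma}

\begin{proof}
Let $P$ be $P_0$ in the first two cases and $P_v$ in the third. By Lemma 1.1, each
non-empty component of $P\to X$ is a locally trivial principal bundle for the right
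action of $G$. So $P\to X$ is a cover, and its $(p+1)$-fold fibered power is
$P\times G^p$. By Lemma 2.1 the spectral sequence of this cover is
\begin{equation}
E_1^{p,q}=H^q(G^p,\mathcal F_p)\Rightarrow H^{p+q}(X,\mathcal F),
\qquad\mathcal F_p(V)=\mathcal F(P\times V).
\end{equation}
This gives c). Since $G^0$ is a point, $E_1^{0,q}=0$ for $q>0$. Hence, for every
$\mathcal F$, the \v Cech complex $E_1^{*,0}$ computes $H^0$ and $H^1$. For
$\mathcal F=\tilde A$ it is the complex of continuous cochains of $G$. The maps in
a) lift to equivariant maps of the objects $P$, so a) follows.

If $A=\R$, the sheaves $\mathcal F_p$ are fine sheaves on paracompact spaces. If
$G$ is infinite cyclic, the spaces $G^p$ are discrete. In both cases the rows $q>0$
vanish, so continuous cochains compute all the cohomology. An infinite cyclic group
has cohomological dimension one, and $\ell$ makes every $G$ an extension of $\Z$ or
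$\R$ by a compact group. This proves b).
\end{proof}

\begin{proposition}
Every class $\xi\in H^2(\eta,\tilde\T)$ vanishes at some higher level.
\end{proposition}

\begin{proof}
We attach a central extension to $\xi$ in the usual way. Choose an exact sequence
$0\to\tilde\T\to I\to Q\to0$ with $I$ injective. Then $\xi$ is the coboundary of a
class in $H^1(\eta,Q)$, which by (4) is represented by a \v Cech cocycle
$c\in Q(P_0\times W)$. For a space $Z$, right translation on $P_0$ makes the group
$\Map(Z,W)$ act on the left on the sections of any sheaf over $P_0\times Z$. The
action on $\tilde\T$ is trivial. If $c(g)\in Q(P_0\times Z)$ denotes the pullback
of $c$ by $g:Z\to W$, the cocycle condition reads $c(gh)=c(g)+g\,c(h)$. Hence
\[
\mathcal W(Z)=\{(a,g)\in I(P_0\times Z)\rtimes\Map(Z,W): a\text{ lifts }c(g)\}
\]
is a group, functorial in $Z$, with $\Map(Z,\T)$ in its center. By Lemma 2.1, $c$
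lifts to $I$ locally on $W$, and two lifts differ by a continuous $\T$-valued
function. These functions define a principal $\T$-bundle over $W$ which represents
$\mathcal W$. So $\mathcal W$ is a locally compact central extension of $W$ by $\T$.

Let $W'\to\mathcal W$ be the lift given by Theorem 1.2. By construction it is an
element $a\in I(P_0\times W')$ which lifts the pullback of $c$ and satisfies
$a(gh)=a(g)+g\,a(h)$. Its image in $(t^*I)(P_0'\times W')$ is a \v Cech cocycle for
the cover $P_0'\to\eta$ in $T'$. So the class of $c$ in $H^1(\eta,t^*Q)$ comes from
$H^1(\eta,t^*I)$. Since $t^*$ is exact, $\xi$ maps to zero in
$H^2(\eta,t^*\tilde\T)$, and hence in the group $H^2(\eta,\tilde\T)$ of $T'$.
\end{proof}

\section{The computation of $H^q_c(Y,A)$}

Let $\Pic(Y)$ be the ideal class group and $\mu(F)$ the group of roots of unity of
$F$. We write $M^D=\Hom(M,\T)$, and $A^{S_\infty}/A$ for the quotient by the
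diagonal.

\begin{theorem}
Let $A$ be $\R$ or $\T$. Naturally in $A$, we have:

a) $H^0_c(Y,A)=0$.

b) There is an exact sequence
\[ 0\to A^{S_\infty}/A\xrightarrow{\ \partial\ }H^1_c(Y,A)\to\Hom(\Pic(Y),A)\to0. \]

c) $H^2_c(Y,A)=\Hom(O_F^*,A)$. If elements $\chi_v\in\Hom(D_v,A)$ are regarded as
homomorphisms on $F_v^*$, then $\partial((\chi_v))$ corresponds to
$u\mapsto\sum_v\chi_v(u)$.

Moreover, $H^q_c(Y,\R)=0$ for $q\ge3$.
\end{theorem}

\begin{proof}
Proposition 2.2, applied to $\varphi_!\tilde A$, gives at each level exact sequences
\[ 0\to\coker\rho^{q-1}\to H^q(\bar Y,\varphi_!\tilde A)\to\ker\rho^q\to0. \]
We compute the outer terms by Lemma 3.1.

The map $\rho^0:A\times\prod_{v\notin S_\infty}A\to\prod_vA$ sends $(a,(a_v))$ to
$(a-a_v)$, where $a_v=0$ for $v\in S_\infty$. It is injective, and the inclusion of
the archimedean factors identifies its cokernel with $A^{S_\infty}/A$.

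Next consider
\[
\rho^1:\Hom(C_{F,S},A)\times\prod_{v\notin S_\infty}\Hom(\Gamma_v,A)
\to\prod_v\Hom(D_v,A).
\]
For finite $v$, the map $\Hom(\Gamma_v,A)\to\Hom(D_v,A)$ is injective. By Lemma 1.1
its cokernel is zero if $v\notin S$, and is $\Hom(O_v^*,A)$ if $v\in S$, where
$O_v^*$ is the unit group of $F_v$. So $\rho^1$ has the same kernel and cokernel as
\[
\Hom(C_{F,S},A)\to\Hom(J,A),\qquad
J=\prod_{v\in S_\infty}F_v^*\times\prod_{v\in S-S_\infty}O_v^*.
\]
The id\`elic description of units and ideal classes gives the exact sequence
\[ 1\to O_F^*\to J\to C_{F,S}\to\Pic(Y)\to1, \]
in which $O_F^*$ is discrete in $J$ and the middle map is open. It stays exact
under $\Hom(-,A)$. Indeed, homomorphisms extend from the open subgroup $J/O_F^*$ to
$C_{F,S}$ because $A$ is divisible. They extend from $O_F^*$ to $J$ by Pontriagin
duality if $A=\T$, and by the unit theorem if $A=\R$. Therefore
\[ \ker\rho^1=\Hom(\Pic(Y),A),\qquad\coker\rho^1=\Hom(O_F^*,A). \]
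The second identification is given by the sum in c), whose terms with $v\notin S$
are zero. All the identifications made so far are compatible with change of level.

For $q\ge2$ every $H^q(Y_v,\varphi_!\tilde A)$ vanishes, so $\ker\rho^q$ is a
subgroup of $H^q(\eta,\tilde A)$. If $A=\R$, both $\ker\rho^q$ and $\coker\rho^q$
are thus zero for $q\ge2$, by Lemma 3.1 b). If $A=\T$, the limit of the groups
$\ker\rho^2$ is zero by Proposition 3.2. The theorem follows on passing to the limit.
\end{proof}

\begin{theorem}
We have $H^0_c(Y,\Z)=0$, $H^1_c(Y,\Z)=\Z^{S_\infty}/\Z$, $H^3_c(Y,\Z)=\mu(F)^D$, and
an exact sequence
\[ 0\to\Pic(Y)^D\to H^2_c(Y,\Z)\to\Hom(O_F^*,\Z)\to0. \]
The maps to $H^1_c(Y,\R)=\R^{S_\infty}/\R$ and $H^2_c(Y,\R)=\Hom(O_F^*,\R)$ are
induced by the inclusion of $\Z$ in $\R$.
\end{theorem}

\begin{proof}
By Theorem 4.1 and the finiteness of $\Pic(Y)$, the cohomology sequence of (2)
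gives $H^0_c(Y,\Z)=0$ and
\begin{multline*}
0\to H^1_c(Y,\Z)\to\R^{S_\infty}/\R\xrightarrow{\ \alpha\ }H^1_c(Y,\T)\to H^2_c(Y,\Z)\\
\to\Hom(O_F^*,\R)\xrightarrow{\ \beta\ }\Hom(O_F^*,\T)\to H^3_c(Y,\Z)\to0.
\end{multline*}
The map $\alpha$ is the projection onto the subgroup $\T^{S_\infty}/\T$. So it has
kernel $\Z^{S_\infty}/\Z$ and cokernel $\Pic(Y)^D$. Since $O_F^*$ is the product of
$\mu(F)$ and a free abelian group of finite rank, $\beta$ has kernel
$\Hom(O_F^*,\Z)$ and cokernel $\mu(F)^D$.
\end{proof}

\begin{remark}
In [L] the group $H^2_c(Y,\Z)$ is written as $\Pic^1(\bar Y)^D$. Here
$\Pic(\bar Y)=\R\times\Pic^1(\bar Y)$ is the quotient of $C_F$ by the id\`eles of
absolute value $1$ at every place. We do not need this form, but it follows in the
same way. For the sheaf $\tilde A$ the map $\rho^0$ is onto and
$\ker\rho^1=\Hom(\Pic(\bar Y),A)$, while $\rho^1$ is onto if $A=\R$. So
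$H^1(\bar Y,\tilde A)=\Hom(\Pic(\bar Y),A)$ and $H^2(\bar Y,\tilde\R)=0$, whence
$H^2(\bar Y,\Z)=\Pic^1(\bar Y)^D$. For $v\in S_\infty$ and $q>0$, (4) gives
$H^q(Y_v,\Z)=0$, since the spaces $\R^p$ are contractible. By Proposition 2.2 and
the five lemma, $H^q(\bar Y,\varphi_!\Z)=H^q(\bar Y,\Z)$ for $q\ge2$.
\end{remark}

\section{The regulator and the zeta-function}

Since $D_v^1$ is compact, Lemma 3.1 shows that
$H^q(Y_v,\tilde\R)\to H^q(\eta_v,\tilde\R)$ is bijective for all $q$ and $v$. So
$H^1(\bar Y,\tilde\R)=H^1(\eta,\tilde\R)=\Hom(W,\R)$ by Proposition 2.2. As in [L],
let $\psi$ be the class corresponding to $\ell$.

Suppose that finitely many finitely generated abelian groups $A_q$ are given,
together with maps making the spaces $V_q=A_q\otimes\R$ an exact complex. Their
Euler characteristic is
\[ \Delta^{-1}\prod_q|(A_q)_{tor}|^{(-1)^q}, \]
where $\Delta$ is the determinant of the complex with respect to bases of the groups
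$A_q$ modulo torsion. It is defined up to sign. We need only the case where $V_q=0$
for $q\ne1,2$. With the normalization of [L], \S7, $\Delta^{-1}$ is then the
determinant of $V_1\to V_2$.

\begin{theorem}
Let $F$ be any number field. For $q\le3$ the group $H^q_c(Y,\Z)$ is finitely
generated and $H^q_c(Y,\Z)\otimes\R=H^q_c(Y,\R)$. The Yoneda product with $\psi$
makes $H^*_c(Y,\R)$ an exact complex, and the Euler characteristic of the groups
$H^q_c(Y,\Z)$, $q\le3$, is $\pm\zeta_F^*(0)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems 4.1 and 4.2, which also show that
$H^q_c(Y,\R)=0$ for $q\ne1,2$.

The class $\psi$ is that of a locally split extension
$0\to\tilde\R\to\mathcal L\to\tilde\R\to0$ of $\tilde\R$-modules. For an
$\tilde\R$-module $\mathcal F$, the product with $\psi$ is, up to sign, the
coboundary of
$0\to\mathcal F\to\mathcal F\otimes_{\tilde\R}\mathcal L\to\mathcal F\to0$. This is
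a coboundary in the second variable of $\Ext$, and $\partial$ is a coboundary in the
first, so the two commute up to sign.

Take $\mathcal F=\varphi_!\tilde\R$, which agrees with $\tilde\R$ over $\eta_v$.
There the product with $\psi$ sends $a\in H^0(\eta_v,\tilde\R)=\R$ to
$a\ell\in\Hom(D_v,\R)$, that is, to the homomorphism $a\log|\cdot|_v$ on $F_v^*$.
Here $|\cdot|_v$ is the normalized absolute value, the square of the usual one at a
complex place. By Theorem 4.1, the product with $\psi$ from $H^1_c(Y,\R)$ to
$H^2_c(Y,\R)$ is therefore, up to sign,
\[
\R^{S_\infty}/\R\to\Hom(O_F^*,\R),\qquad
(a_v)\mapsto\Bigl(u\mapsto\sum_{v\in S_\infty}a_v\log|u|_v\Bigr).
\]
By Theorem 4.2, the archimedean places with one omitted give an integral basis on
the left. The basis dual to a system of fundamental units $u_i$ is an integral basis
on the right. In these bases the matrix is $(\log|u_i|_v)$, whose determinant is, up
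to sign, the regulator $R$. Since $R\ne0$, the complex is exact.

The torsion subgroups in degrees $0,1,2,3$ have orders $1$, $1$, $h=|\Pic(Y)|$ and
$w=|\mu(F)|$. So the Euler characteristic is $\pm hR/w$, and the analytic class
number formula $\zeta_F^*(0)=-hR/w$ completes the proof.
\end{proof}

\end{document}
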